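# A short proof of the Γ-limit for transition paths of maximal probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinski, Stuart and Theil computed the low-temperature Γ-limit of the Onsager–Machlup functional with respect to weak-\* convergence in BV. We give a short, self-contained proof. The one real difficulty is to find almost optimal transitions of uniformly bounded length. We show that, once a small price is charged for time, every sufficiently good transition has bounded length. This follows from one comparison with a straight segment and Tonelli's theorem.

## 1. Introduction

### 1.1 The theorem

Let $V\in C^2(\mathbb R^N)$ and put $f=|\nabla V|$. We assume:

- **(A1)** the set $\mathcal E=\{f=0\}$ of critical points is finite;
- **(A2)** $D^2V(e)$ is invertible for every $e\in\mathcal E$;
- **(A3)** $\inf_{|z|>R}f(z)>0$ for some $R$.

These are the admissible potentials of [PST], except that $V\in C^3$ is assumed there.

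Fix $x^\pm\in\mathcal E$. For $x\in H^1((0,1);\mathbb R^N)$ with $x(0)=x^-$ and $x(1)=x^+$, define
$$
J_\varepsilon(x)=\int_0^1\Big(\frac\varepsilon2|\dot x|^2+\frac1{2\varepsilon}f(x)^2\Big)dt,
\qquad
I_\varepsilon(x)=J_\varepsilon(x)-\int_0^1\Delta V(x)\,dt .
$$
Both functionals are $+\infty$ elsewhere in $BV=BV((0,1);\mathbb R^N)$.

For $a,b\in\mathcal E$, let $X(a,b)$ be the set of $y:\mathbb R\to\mathbb R^N$ of finite total variation with $\dot y\in L^2$, $y(-\infty)=a$ and $y(+\infty)=b$. Put
$$
J(y)=\frac12\int_{\mathbb R}\big(|\dot y|^2+f(y)^2\big)dt,\qquad \Phi(a,b)=\inf_{X(a,b)}J .
$$

Suppose that $x\in BV$ and $x(t)\in\mathcal E$ almost everywhere. Its right-continuous representative takes values in the finite set $\mathcal E$, and each change of value uses up at least a fixed amount of variation. So $x$ is a step function:
$$
x=a_i\in\mathcal E\ \text{ on }(\tau_{i-1},\tau_i),\qquad 0=\tau_0<\tau_1<\dots<\tau_k=1. \tag{1}
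$$
With $a_0=x^-$ and $a_{k+1}=x^+$, define
$$
J_0(x)=\sum_{i=0}^k\Phi(a_i,a_{i+1}),\qquad I_0(x)=J_0(x)-\int_0^1\Delta V(x)\,dt .
$$
Since $\Phi(a,a)=0$, the number $J_0(x)$ is the sum of $\Phi$ over the jumps of $x$, including jumps at the end points. For all other $x\in BV$, put $J_0(x)=I_0(x)=+\infty$.

Recall that a sequence converges weak-\* in $BV$ exactly when it converges in $L^1$ and its total variations are bounded [AFP, Proposition 3.13].

**Theorem** ([PST, Theorem 3.4]). *As $\varepsilon\to0$, $I_\varepsilon$ Γ-converges to $I_0$ with respect to weak-\* convergence in $BV$. That is, for every $x\in BV$:*

1. *if $x_\varepsilon\overset{*}{\rightharpoonup}x$, then $\liminf I_\varepsilon(x_\varepsilon)\ge I_0(x)$;*
2. *there are $x_\varepsilon\overset{*}{\rightharpoonup}x$ with $\limsup I_\varepsilon(x_\varepsilon)\le I_0(x)$.*

If the end points are left free, the theorem and the proof below hold with the terms $i=0$ and $i=k$ omitted.

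### 1.2 What was known

In the $L^1$ topology, the Γ-limit of functionals like $J_\varepsilon$ is classical: see Modica [Mo], Fonseca–Tartar [FT] and Baldo [Ba], and Lu–Stuart–Weber [LSW] for the present setting.

The weak-\* statement asks for more, because the recovery sequence must have bounded variation. Rescaling a recovery sequence for a single jump shows that the theorem implies:

> **(L)** $\Phi(a,b)$ has a minimizing sequence of uniformly bounded Euclidean length.

So every complete proof has to establish (L). An energy bound does not give it, since length is cheap where $f$ is small. I know of two existing routes.

**Through minimizers.** The last step of the proof in [PST] takes profiles of accuracy $\delta$, notes weak-\* convergence for fixed $\delta$, and then lets $\delta=\delta(\varepsilon)\to0$. The variation bound along this diagonal is not discussed there. It can be obtained from their Proposition 3.2, which realizes $\Phi$ by a finite chain of minimizers of finite length. That proposition is proved by Lions' concentration-compactness lemma, an induction over splittings, the direct method, and a Gronwall estimate for exponential decay.

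**Through geodesics.** One can instead bound the length of almost minimizing curves for the degenerate metric $f\,|dz|$.

- Sternberg [St] perturbs the conformal factor and proves a bound uniform in the perturbation.
- Cristoferi–Gravina [CG] treat exactly quadratic wells, and Cristoferi–Fonseca–Ganedi [CFG] treat wells comparable to quadratics.
- Cristoferi–Deutsch–Pignatelli [CDP, Section 4] treat wells comparable to a doubling function of the distance. They also show that the bound can fail for general potentials.
- Davoli–Deutsch–Friedrich–Stinson [DDFS, Section 7] cover the parameter interval by suitable subintervals and compare with a competitor on each.

The last four papers have wider aims, namely space-dependent wells. To deduce the theorem from a bound for geodesics, one must still turn curves into time-dependent profiles. This is usually done with Modica's reparametrization ODE.

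### 1.3 What is new

The new contribution is the proof in Section 2, and in particular the argument for Lemma 3. It bounds the length of *every* path that is within $\eta^2$ of optimal when time is charged at rate $\eta^2/2$. The same charge bounds the duration of the path. Such a path can therefore be inserted in the recovery sequence as it stands.

The proof needs no minimizers or geodesics, no compactness theorem for curves, no decay estimate, no induction over wells or scales, no nonlinear reparametrization and no diagonal argument. It uses none of the results in §1.2.

Several ingredients are borrowed. Lifting the potential by a small constant goes back to [Mo, St]. The quantity $d_\eta$ below is Mañé's action potential [Ma]. Comparison with segments near a well is standard and is used in [PST]. The lower bound is the usual one-dimensional argument.

Section 3 is not needed for the theorem. It recovers Propositions 3.1 and 3.2 of [PST] from Lemma 3, and extends the theorem to degenerate critical points of analytic potentials.

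## 2. The proof

A *path* is an $H^1$ map from a compact interval, of any length, into $\mathbb R^N$. For $\eta\ge0$, put
$$
A_\eta(y)=\frac12\int\big(|\dot y|^2+f(y)^2+\eta^2\big)dt,\qquad
d_\eta(p,q)=\inf\{A_\eta(y): y\text{ is a path from }p\text{ to }q\}.
$$
The function $d_\eta$ is finite and nondecreasing in $\eta$. It is symmetric and satisfies the triangle inequality, because paths can be reversed and concatenated.

**Lemma 1.** *There are $C,\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, the set $\{f\le\lambda\}$ is the union of closed neighbourhoods $U_e(\lambda)$ of the points $e\in\mathcal E$, and*
$$
d_\lambda(p,q)\le C\lambda^2\qquad\text{for all }p,q\in U_e(\lambda). \tag{2}
$$

*Proof.* By (A1) and (A2) there are $r,K>0$ such that
$$K^{-1}|z-e|\le f(z)\le K|z-e|\qquad\text{for }e\in\mathcal E,\ |z-e|\le r.$$
By continuity and (A3), there is $\lambda_0>0$ with $f>\lambda_0$ outside these balls. Take $U_e(\lambda)=\{z:|z-e|\le r,\ f(z)\le\lambda\}$.

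The segment between $p,q\in U_e(\lambda)$ stays within distance $\min(r,K\lambda)$ of $e$, so $f\le K^2\lambda$ on it. Traversed in unit time, it has $A_\lambda\le\frac12(4K^2+K^4+1)\lambda^2$. ∎

**Lemma 2.** *For $a,b\in\mathcal E$,*
$$
\lim_{(p,q)\to(a,b)}d_0(p,q)=\Phi(a,b)=\lim_{\eta\to0}d_\eta(a,b).
$$

*Proof.* We show that all three equal $d_0(a,b)$.

By (2), $d_0(p,e)\to0$ as $p\to e\in\mathcal E$. The triangle inequality then shows that the first limit is $d_0(a,b)$.

A path from $a$ to $b$, extended by constants, lies in $X(a,b)$ and has $J=A_0$. Hence $\Phi(a,b)\le d_0(a,b)$. Conversely, every $y\in X(a,b)$ satisfies $J(y)\ge d_0(y(-n),y(n))\to d_0(a,b)$.

The last limit is $\inf_{\eta>0}\inf_yA_\eta(y)=\inf_y\inf_{\eta>0}A_\eta(y)=d_0(a,b)$. ∎

**Lemma 3 (length bound).** *Let $\eta>0$, and let $y$ be a path from $a$ to $b$ with*
$$A_\eta(y)\le d_\eta(a,b)+\eta^2. \tag{3}$$
*Then, with $C'=(C+1)\,\#\mathcal E$,*
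$$\int|\dot y|\,dt\le C'\lambda_0+A_\eta(y)/\lambda_0 .$$

*Proof.* Put $w=\sqrt{f(y)^2+\eta^2}$, and let $\mu$ be the measure $\frac12(|\dot y|^2+w^2)\,dt$. Its total mass is $A_\eta(y)$. We claim that
$$
\mu\{w\le\lambda\}\le C'\lambda^2\qquad\text{for }0<\lambda\le\lambda_0. \tag{4}
$$

If $\lambda<\eta$, the set is empty. Let $\lambda\ge\eta$. For each $U_e(\lambda)$ that $y$ visits, let $s_e$ and $t_e$ be the times of the first and last visit. The intervals $[s_e,t_e]$ cover $\{w\le\lambda\}$. By (3), replacing $y|_{[s_e,t_e]}$ by another path with the same end points saves at most $\eta^2$. So, by (2),
$$
\mu[s_e,t_e]\le d_\eta\big(y(s_e),y(t_e)\big)+\eta^2\le(C+1)\lambda^2 .
$$
Summing over $e$ gives (4).

Now $w|\dot y|\le\frac12(|\dot y|^2+w^2)$ and $1/w=\int_w^\infty\lambda^{-2}d\lambda$. By Tonelli's theorem and (4),
$$
\int|\dot y|\,dt\le\int\frac{d\mu}{w}=\int_0^\infty\frac{\mu\{w\le\lambda\}}{\lambda^2}\,d\lambda\le C'\lambda_0+\frac{A_\eta(y)}{\lambda_0}. \qquad∎
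$$

**Proof of the theorem.** If $x_\varepsilon\overset{*}{\rightharpoonup}x$, then the $x_\varepsilon$ are uniformly bounded and converge in measure. Hence
$$
\int_0^1g(x_\varepsilon)\,dt\to\int_0^1g(x)\,dt\qquad\text{for every continuous }g. \tag{5}
$$
Taking $g=\Delta V$, we see that it suffices to prove both inequalities for $J_\varepsilon$ and $J_0$. We also use the scaling identity
$$
\int_s^t\Big(\frac\varepsilon2|\dot x|^2+\frac1{2\varepsilon}f(x)^2\Big)=A_0(y),\qquad\text{where } y=x(\varepsilon\,\cdot)\text{ on }[s/\varepsilon,t/\varepsilon]. \tag{6}
$$

*Lower bound.* We may assume that $\liminf J_\varepsilon(x_\varepsilon)$ is finite. Pass to a subsequence along which it is a limit and $x_\varepsilon\to x$ almost everywhere. By (5),
$$\int_0^1f(x)^2=\lim\int_0^1f(x_\varepsilon)^2\le\lim2\varepsilon J_\varepsilon(x_\varepsilon)=0.$$
So $x$ has the form (1).

For $1\le i\le k$, choose $t_i\in(\tau_{i-1},\tau_i)$ with $x_\varepsilon(t_i)\to a_i$. Put $t_0=0$ and $t_{k+1}=1$, so that $x_\varepsilon(t_0)=a_0$ and $x_\varepsilon(t_{k+1})=a_{k+1}$. By (6) and Lemma 2,
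$$
J_\varepsilon(x_\varepsilon)\ge\sum_{i=0}^kd_0\big(x_\varepsilon(t_i),x_\varepsilon(t_{i+1})\big)\longrightarrow\sum_{i=0}^k\Phi(a_i,a_{i+1})=J_0(x).
$$

*Recovery sequence.* If $J_0(x)=\infty$, take $x_\varepsilon=x$. Otherwise $x$ has the form (1). Put $\eta=\varepsilon^{1/4}$. For $0\le i\le k$, choose any path $y_i:[0,T_i]\to\mathbb R^N$ from $a_i$ to $a_{i+1}$ that satisfies (3). For $\varepsilon\le1$,
$$\tfrac12\eta^2T_i\le A_\eta(y_i)\le M:=1+\max_{a,b\in\mathcal E}d_1(a,b).$$
In particular $\varepsilon T_i\le2M\sqrt\varepsilon$.

Put $\sigma_i=\tau_i(1-\varepsilon T_i)$. For small $\varepsilon$, the intervals $Q_i=[\sigma_i,\sigma_i+\varepsilon T_i]$ are disjoint and satisfy $\tau_i\in Q_i\subset[0,1]$. Define
$$
x_\varepsilon(t)=y_i\Big(\frac{t-\sigma_i}{\varepsilon}\Big)\ \text{ on }Q_i,\qquad x_\varepsilon=x\ \text{ elsewhere}.
$$
Between $Q_{i-1}$ and $Q_i$ this function equals $a_i$. So $x_\varepsilon\in H^1$, with $x_\varepsilon(0)=x^-$ and $x_\varepsilon(1)=x^+$.

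By Lemma 3, the total variation of $x_\varepsilon$ is at most $(k+1)(C'\lambda_0+M/\lambda_0)$. In particular the $x_\varepsilon$ are uniformly bounded. They equal $x$ outside a set of measure $O(\sqrt\varepsilon)$, so they converge to $x$ in $L^1$, and therefore weak-\* in $BV$. Finally, by (6), (3) and Lemma 2,
$$
J_\varepsilon(x_\varepsilon)=\sum_{i=0}^kA_0(y_i)\le\sum_{i=0}^k\big(d_\eta(a_i,a_{i+1})+\eta^2\big)\longrightarrow J_0(x). \qquad∎
$$

## 3. Two by-products

### 3.1 Chains of minimizing orbits

Propositions 3.1 and 3.2 of [PST] also follow from Lemma 3, without concentration-compactness. The passage from a geodesic to an orbit is the standard one [St, ZS, MS].

**Corollary 4.** *Let $a\ne b$ be points of $\mathcal E$. There are distinct points $a=e_0,e_1,\dots,e_m=b$ of $\mathcal E$ and minimizers $u_j$ of $J$ on $X(e_{j-1},e_j)$ such that $\Phi(a,b)=\sum_jJ(u_j)>0$.*

*Proof.* The weighted length $\ell(\gamma)=\int f(\gamma)|\dot\gamma|$ does not depend on the parametrization, and $\ell\le A_\eta$. Take paths satisfying (3) with $\eta=1/n$. By Lemma 3, their constant-speed parametrizations $\gamma_n$ on $[0,1]$ are uniformly Lipschitz. Along a subsequence, $\gamma_n\to\gamma$ uniformly and $\dot\gamma_n\rightharpoonup\dot\gamma$ in $L^2$. By convexity and Lemma 2,
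$$\ell(\gamma)\le\liminf\ell(\gamma_n)\le\Phi(a,b).$$

Parametrize $\gamma$ by arc length and put $e_0=a$. While $e_{j-1}\ne b$, let $\alpha_j$ be the last time at which $\gamma$ is at $e_{j-1}$. Let $\beta_j$ be the first later time at which it is in $\mathcal E\setminus\{e_{j-1}\}$, and put $e_j=\gamma(\beta_j)$. The $e_j$ are distinct, so the process ends at $b$. The intervals $(\alpha_j,\beta_j)$ are disjoint.

The function $f\circ\gamma$ is Lipschitz, positive on $(\alpha_j,\beta_j)$, and zero at both ends. So $\dot s=f(\gamma(s))$ has an increasing solution mapping $\mathbb R$ onto $(\alpha_j,\beta_j)$. Then $u_j=\gamma\circ s$ lies in $X(e_{j-1},e_j)$. It satisfies $|\dot u_j|=f(u_j)$, so $J(u_j)=\ell(\gamma|_{[\alpha_j,\beta_j]})>0$. The triangle inequality for $\Phi=d_0$ now gives
$$
\Phi(a,b)\le\sum_j\Phi(e_{j-1},e_j)\le\sum_jJ(u_j)\le\ell(\gamma)\le\Phi(a,b).
$$
Equality holds throughout, so each $u_j$ is a minimizer. ∎

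### 3.2 Degenerate critical points

**Proposition 5.** *The theorem remains true if (A2) is replaced by the assumption that $V$ is real analytic near $\mathcal E$.*

This allows critical points such as that of $z_1^2+z_2^4$. There $f^2$ is not comparable to a function of the distance to the critical point, so the hypotheses of both [PST] and [CDP] fail.

*Proof.* We use Łojasiewicz's gradient inequality [Ło] and his bound on the length of descent curves. The inequality says: if $W$ is real analytic near $e$ and $W(e)=0$, then $|\nabla W|\ge c|W|^\theta$ near $e$, for some $c>0$ and $\theta\in[\frac12,1)$.

Apply it to $W=f^2$, with one $\theta$ for all $e\in\mathcal E$. Put $\kappa=2-2\theta\in(0,1]$ and $h=f^\kappa$. Then there are $r,c'>0$ such that $h$ is smooth and $|\nabla h|\ge c'$ on each punctured ball $0<|z-e|<2r$. Define $\lambda_0$ and $U_e(\lambda)$ as in Lemma 1, taking $\lambda_0\le1$ so small that $\lambda_0^\kappa/c'<r$.

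Starting from $p\in U_e(\lambda)\setminus\{e\}$, follow $\dot z=-\nabla h/|\nabla h|$. This curve has unit speed, and $h$ decreases along it at rate at least $c'$. So it stays in $\{f\le\lambda\}$ and reaches the boundary of the punctured ball after length at most $\lambda^\kappa/c'<r$. It must therefore end at $e$.

Traversed at speed $\lambda$, the curve has $A_\lambda\le\frac{3}{2c'}\lambda^{1+\kappa}$. Thus (2), and with it (4), holds with $\lambda^{1+\kappa}$ in place of $\lambda^2$. Lemma 3 follows with $C'\lambda_0^\kappa/\kappa$ in place of $C'\lambda_0$. Assumption (A2) was used only to prove (2), so the rest of the proof is unchanged. ∎
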